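# Exact strong laws for the bivariate Grenander estimator and for isotonic regression in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat f_n$ be the maximum likelihood estimator of a density on the unit square that decreases in each coordinate. On an interior rectangle $D$ where $f$ is smooth with negative partial derivatives, we show that
$$
\frac{n^{1/4}\gamma_n^{1/6}}{(\log n)^{1/3}}\ \sup_D\frac{|\hat f_n-f|}{(f\,\partial_1f\,\partial_2f)^{1/4}}\ \longrightarrow\ \Big(\frac{3\,\Gamma(3/4)^4}{\pi}\Big)^{1/3}\quad\text{almost surely.}
$$
Here $\gamma_n\asymp(\log n)^{3/4}$ is a normalized mean discrepancy that does not depend on $f$. A law of the iterated logarithm holds with the same constant, and both laws extend to least squares in bivariate isotonic regression. The proof uses a switching relation, a Strassen limit set, and the explicit solution of a variational problem for curves.

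## 1. Introduction: monotone estimators in the plane

Order the plane coordinatewise. A set $U$ is a *lower set* if $z\le z'\in U$ implies $z\in U$. A function is *decreasing* if it is nonincreasing in each coordinate. We treat two models.

**(D)** $X_1,X_2,\dots$ are i.i.d. with a bounded decreasing density $f$ on $[0,1]^2$, and $\hat f_n$ is the maximum likelihood estimator among decreasing densities. We put $f_X=f$ and $\varepsilon_i\equiv1$.

**(R)** $Y_i=f(X_i)+\varepsilon_i$, with $f:[0,1]^2\to\mathbb R$ decreasing. The $X_i$ are i.i.d. with a density $f_X$ bounded away from $0$ and $\infty$. The errors are i.i.d., independent of the $X_i$, centered and nondegenerate, and $\mathbb Ee^{c|\varepsilon_1|}<\infty$ for some $c>0$. The estimator $\hat f_n$ is any decreasing least squares fit.

In both models $\sigma^2=\mathbb E\varepsilon_1^2$.

On the line, the extreme errors of such estimators are well understood. Durot, Kulikov and Lopuhaä (2012) found the limit law of the uniform error, which has order $(\log n/n)^{1/3}$. Dümbgen, Wellner and Wolff (2015) found the law of the iterated logarithm (LIL) for Grenander's estimator.

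In the plane, the estimators go back at least to Robertson (1967) and to Hanson, Pledger and Wright (1973); see also Polonik (1998). Chatterjee, Guntuboyina and Sen (2018) and Han, Wang, Chatterjee and Samworth (2019) bound the $L_2$ risk in (R), sharply up to logarithms. Bagchi and Dhar (2018) study the fit through a multivariate convex minorant. Han and Zhang (2020) obtain limit laws for a different estimator, built from rectangles, and point to the size of the class of lower sets as the obstacle for least squares. Supremum norm rates of least squares estimators are also the subject of the recent preprint arXiv:2612.09358. We know of no earlier result that gives the exact almost sure size of the uniform error, or an LIL constant, in either model.

The obstacle can be quantified. Take a Poisson process of intensity $N$ on $[0,1]^2$ and attach the marks $\varepsilon_i$. Let $\eta_N(U)$ be the sum of the marks in $U$, minus its mean. Put
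$$
\mu(N)=\mathbb E\sup_{U\text{ lower}}\eta_N(U),\qquad \gamma(N)=\frac{\mu(N)}{\sigma\sqrt N},\qquad\gamma_n=\gamma(\sqrt n).
$$
Taking complements and reflecting shows that $-\eta_N$ has the same expected supremum. We use the bounds
$$
c(\log N)^{3/4}\le\gamma(N)\le C(\log N)^{3/4},\qquad N\ge2. \tag{1.1}
$$
For random signs this is the up-right matching theorem of Shor (1986), Rhee and Talagrand (1988) and Leighton and Shor (1989). It passes to our marks by symmetrization and the multiplier inequality (van der Vaart and Wellner, 1996, Lemma 2.9.1).

We follow the plan of Dümbgen, Wellner and Wolff: switch to an argmax, replace the local noise by an element of a Strassen set, and solve a deterministic problem. Since $\gamma(N)\to\infty$, the local process indexed by lower sets is not relatively compact, so the second step fails as it stands. We show that the divergent part contributes a constant and a Dirichlet energy. The plan then goes through.

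## 2. A uniform law and a law of the iterated logarithm

Let $D\subset(0,1)^2$ be a closed axis-parallel rectangle with nonempty interior. Put
$$
\kappa=(f\,\partial_1f\,\partial_2f)^{1/4}\ \text{ in (D)},\qquad \kappa=(\sigma^2\partial_1f\,\partial_2f/f_X)^{1/4}\ \text{ in (R)}.
$$

**Theorem 1.** *Suppose that, in a neighborhood of $D$, $\nabla f$ and $f_X$ are Hölder continuous and $\partial_1f,\partial_2f<0$. Then, for either sign and for each fixed $z_0\in D$, almost surely*
$$
\lim_{n\to\infty}\frac{n^{1/4}\gamma_n^{1/6}}{(\log n)^{1/3}}\ \sup_{z\in D}\frac{\pm(\hat f_n(z)-f(z))}{\kappa(z)}=M, \tag{2.1}
$$
$$
\limsup_{n\to\infty}\ \pm\frac{n^{1/4}\gamma_n^{1/6}\,(\hat f_n(z_0)-f(z_0))}{(2\log\log n)^{1/3}}=M\kappa(z_0), \tag{2.2}
$$
*where $M=\big(3\Gamma(3/4)^4/\pi\big)^{1/3}\approx1.291$.*

The proof rests on Lemmas 1–7, which follow it, and on Lemma 8 in Section 4.

**Proof.** *Switching.* For a level $a$, positive in (D), the set $\{\hat f_n>a\}$ maximizes over lower sets $U$ the criterion
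$$
\sum_i1\{X_i\in U\}-na|U|\ \text{ in (D)},\qquad\sum_i(Y_i-a)1\{X_i\in U\}\ \text{ in (R)}.
$$
Indeed, $\hat f_n$ is a weighted least squares projection onto a cone of decreasing functions (Robertson, Wright and Dykstra, 1988, Chapter 1). In (R) one projects the responses. In (D) one projects the histogram on the cells cut out by the coordinates of the data. The weighted residuals have nonpositive sum over every lower set and zero sum over $\{\hat f_n>a\}$, which gives the claim. In (D), an arbitrary lower set is first shrunk to the union of the rectangles $[0,X_i]$ that it contains.

Given $z_0$, let $U$ be the union of the rectangles $[0,z]$ over those $z\in\{z_0,X_1,\dots,X_n\}$ with $\hat f_n(z)>a$. Then $U$ is a maximizer, and $\hat f_n(z_0)>a$ if and only if $z_0\in U$.

*Poisson embedding.* Take a unit rate Poisson process of points $(z,s,u)\in\mathbb R^2\times[0,\infty)^2$ with marks $\varepsilon$. The data at time $\tau$ are the points with $z\in[0,1]^2$, $s\le\tau$ and $u\le f_X(z)$. Their number $N_\tau$ runs through all integers, and $N_\tau/\tau-1=O(\tau^{-1/3})$ almost surely. In (D) we switch with $(N_\tau/\tau)\hat f_{N_\tau}$, which puts $\tau$ in place of $n$ in the criterion. This changes the estimator on $D$ negligibly.

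From now on $n=n_j=\exp(j^{1/101})$, $\Lambda=\log n$ and $\tau\in[n_j,n_{j+1})$. Thus $\tau/n=1+O(\Lambda^{-100})$. We treat two cases together.

- **Case U**, for (2.1): $\lambda=\Lambda/2$, and the *center* $z_0$ ranges over a grid in $D$, including the boundary, with mesh of order $n^{-1/4}/\Lambda$.
- **Case L**, for (2.2): $\lambda=\log\Lambda$, and the only center is the given point $z_0$.

An event holds *with high probability* (w.h.p.) if it fails with probability $O(e^{-202\lambda})$, uniformly in the center. Almost surely it then holds for all large $j$ and all centers. Terms $o(1)$ refer to $j\to\infty$ and are uniform in $\tau$ and the center.

*Local coordinates.* Put $a_k=|\partial_kf(z_0)|$ and
$$
L=\kappa(z_0)\gamma_n^{1/2}n^{-1/4},\qquad H=\kappa(z_0)(4\lambda)^{1/3}\gamma_n^{-1/6}n^{-1/4},\qquad S=\frac LH=\Big(\frac{\gamma_n^2}{4\lambda}\Big)^{1/3}.
$$
By (1.1), $S\to\infty$ and $S^2=O(\Lambda)$. Fix a rational $b$ and take the level $a=f(z_0)+bH$. With $\Delta=z-z_0$, set
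$$
x=\frac{a_1\Delta_1-a_2\Delta_2}{L},\qquad y=b+\frac{a_1\Delta_1+a_2\Delta_2}{H}.
$$
On the window $\mathcal W=[-\Lambda^7,\Lambda^7]^2$ we have $f-a=-Hy+O(Hn^{-c})$.

Call an $S$-Lipschitz function of $x$ a *path*. The subgraph $\{y\le h(x)\}$ of a path is a lower set. The maximizer $U$ is the subgraph of a path $h_\tau$, intersected with the square. The switching relation now reads
$$
\text{the estimator at }z_0\text{ exceeds }f(z_0)+bH\iff h_\tau(0)\ge b. \tag{2.3}
$$

The Poisson points with $s\le n$ and $u\le f_X(z_0)$ have intensity $\nu=nf_X(z_0)LH/(2a_1a_2)$ in the $(x,y)$-plane. Let $\xi$ be the compensated measure of their marks, divided by $e_n=\sigma\sqrt{2\lambda\nu}$. Then $\operatorname{Var}\xi(\psi)=\|\psi\|_2^2/(2\lambda)$. Substituting the definitions gives $e_n=\nu H/f(z_0)$ in (D) and $e_n=\nu H$ in (R).

For a path on an interval, integrate over the half-open strip above that interval to define
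$$
W(h)=\int\big(1\{y\le h(x)\}-1\{y\le0\}\big)\,d\xi,\qquad J(h)=W(h)-\tfrac12\int h^2 .
$$
Lemma 3 shows that $h_\tau$ nearly maximizes $J$.

*The limit problem.* Let $\mathcal G$ be the unit ball of $L_2(\mathbb R^2)$, and write
$$
g[h,k]=\int\!\!\int_{h(x)}^{k(x)}g(x,y)\,dy\,dx,\qquad\mathcal E(u)=\tfrac12\int(u'^2+u^2).
$$
Call a bounded continuous function $h$ on $\mathbb R$ *$g$-optimal* if
$$
g[h,h+u]\le\int h\,(u-u'')+\mathcal E(u)\qquad\text{for all }u\in C_c^\infty(\mathbb R). \tag{2.4}
$$

By Lemmas 4 and 7, along every sequence of times and centers there is a subsequence on which $\xi$ tends to some $g\in\mathcal G$ and $h_\tau$ tends to a $g$-optimal function. By Lemma 8, such a function satisfies $|h(0)|\le M_0:=2^{-1/3}M$.

Lemma 8 also supplies unit vectors $g$ that force $h(0)$ arbitrarily close to $M_0$, and others that force it close to $-M_0$. By Lemma 4, each of these occurs as a limit of $\xi$. Hence $\max_{z_0}\pm h_\tau(0)$ has limit $M_0$ in Case U, and limit superior $M_0$ in Case L.

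Apply (2.3) for all rational $b$. It follows that $\max_{z_0}\pm(\hat f_{N_\tau}(z_0)-f(z_0))/H$ has the same limit, or limit superior. In Case U the mesh is $o(H)$, so monotonicity of the estimator lets us replace the grid by $D$. Finally, Lemma 2 lets us replace $n_j$ by $N_\tau$ in $H$. ∎

We begin the lemmas with two general bounds.

**Lemma 1.** *Let $\eta$ be the compensated measure of the marks of a Poisson process.*

*(a) Let $Z$ depend only on the points in a set with expected count $N$, and suppose that adding a point with mark $\varepsilon$ changes $Z$ by at most $|\varepsilon|$. Then $\operatorname{Var}Z\le\sigma^2N$, and for $s>0$*
$$
P\big(|Z-\mathbb EZ|>C(\sqrt{Ns}+s)\big)\le2e^{-s}.
$$

*(b) Suppose the intensity on $[0,1]^2$ is at most $\omega\le Cn$, and fix $A>0$. With probability at least $1-n^{-A}$,*
$$
|\eta(Q\cap U)|\le C_A\Lambda(\sqrt{\omega|Q|}+1),\qquad|\eta(T)|\le C_A\Lambda(\sqrt{\omega|T|}+1)
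$$
*for all axis-parallel rectangles $Q$, lower sets $U$ and triangles $T$. Any part of the boundary of $T$ may be included.*

**Proof.** (a) Give the points independent uniform arrival times. By the martingale representation (Last and Penrose, 2011), $Z-\mathbb EZ$ is a compensated Poisson integral whose predictable integrand is a conditional expectation of the change caused by one added point. This integrand is bounded by $|\varepsilon|$. The isometry gives the variance bound. The exponential supermartingale gives
$$
\log\mathbb Ee^{\theta(Z-\mathbb EZ)}\le N\,\mathbb E\big(e^{|\theta\varepsilon|}-1-|\theta\varepsilon|\big),
$$
and Bernstein's bound follows.

(b) Raising the intensity adds independent centered noise. So Jensen's inequality gives $\mathbb E\sup_U|\eta(Q\cap U)|\le2\mu(\omega|Q|)$. Apply (1.1) and (a), with $s=C_A\Lambda$, to the rectangles and triangles with vertices in $n^{-1}\mathbb Z^2$. Any other rectangle or triangle differs from one of these only inside a bounded number of strips of width $O(1/n)$ around lines through two grid points. By (a), the total variation of $\eta$ on each such strip is $O(\Lambda)$. ∎

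In local units, part (a) says the following. If $Z$ depends on a region of area $v$ and an added point changes it by at most $|\varepsilon|/e_n$, then
$$
\operatorname{Var}Z\le\frac v{2\lambda},\qquad|Z-\mathbb EZ|\le C\sqrt v+o(1)\quad\text{w.h.p.} \tag{2.5}
$$
Since $\lambda\ge\log\Lambda$, this holds simultaneously for $\Lambda^{O(1)}$ such variables, with a larger $C$.

Let $p$ and $q=p+(t,d)$ be points with $t>0$ and $|d|\le St$. Write $c_{pq}$ for their chord, and put $\ell=\ell(p,q)=\sqrt{t^2-d^2/S^2}$. The *deviation* of a path $h$ from $p$ to $q$ is $\|h-c_{pq}\|_\infty$. Define
$$
G(p,q)=\max_h\,\{W(h)-W(c_{pq})\},
$$
and let $G_w(p,q)$ be the same maximum over paths with deviation at most $w$.

The paths from $p$ to $q$ fill a parallelogram of area $S\ell^2/2$, which is an axis-parallel rectangle in the original coordinates. Therefore
$$
\mathbb EG(p,q)=m(\ell):=\frac{\mu(\nu S\ell^2/2)}{e_n}=S^2\ell\,\frac{\gamma(\nu S\ell^2/2)}{\gamma_n}.
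$$

**Lemma 2.** *If $N\to\infty$ and $|\log(N'/N)|=O(\log\log N)$, then $\gamma(N')/\gamma(N)\to1$. Moreover, uniformly in $0\le\ell\le\ell'\le2$,*
$$
m(\ell)=(1+o(1))S^2\ell+o(1),\qquad m(\ell'-\ell)\le m(\ell')-m(\ell)\le3S^2(\ell'-\ell)+o(1).
$$

**Proof.** Concatenating paths shows that $m$ is superadditive. In particular $\mu(k^2N)\ge k\mu(N)$ for integers $k$. Thinning the process, and using the set that was optimal before thinning, gives $\mu(\theta N)\ge\theta\mu(N)$ for $\theta\le1$.

Now take intensity $4N$ and $K=\lceil\gamma(N)\rceil$. The boundary of a lower set $U$ meets the diagonal at a point $(r,r)$ with $r\in[i/K,(i+1)/K]$ for some $i$. The horizontal and vertical strips over this interval form three rectangles of area at most $1/K$. Of the four remaining rectangles, one lies in $U$, one misses $U$, and two have area at most $1/4$.

Maximize separately in each rectangle. This gives $\sup_U\eta_{4N}(U)\le\max_{i<K}Z_i$, where $\mathbb EZ_i\le2\mu(N)+3\mu(4N/K)$ and $\operatorname{Var}Z_i\le4\sigma^2N$. Hence
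$$
\mu(4N)\le2\mu(N)+3\mu(4N/K)+2\sigma\sqrt{KN}.
$$
By (1.1), $\gamma(4N)\le\gamma(N)\big(1+C(\log N)^{-3/8}\big)$.

Choose $i=O(\log\log N)$ with $4^iN\ge N'\log N$. Superadditivity gives
$$
(1-o(1))\gamma(N')\le\gamma(4^iN)\le(1+o(1))\gamma(N).
$$
The first claim follows by symmetry.

Since $\nu S$ is within a power of $\Lambda$ of $\sqrt n$, we obtain the expansion of $m$ for $\ell\ge\Lambda^{-2}$. For smaller $\ell$, both $m(\ell)$ and $S^2\ell$ are $o(1)$. The last bound follows from the thinning inequality $m(\ell)\ge m(\ell')\ell^2/\ell'^2$. ∎

Put $B=\lceil\Lambda^2\rceil$ and $I_0=[-B^3,B^3]$.

**Lemma 3.** *W.h.p., for all $\tau\in[n_j,n_{j+1})$, we have $|h_\tau|\le B$ on $I_0$. Moreover, with $J$ computed on $I_0$, we have $J(k)\le J(h_\tau)+o(1)$ for every path $k$ that equals $h_\tau$ outside $I_0$ and satisfies $|k|\le2B$ on $I_0$.*

**Proof.** The criterion is the sum of a noise term $\eta(U)$ and a drift term. The drift is $\tau\int_U(f-a)$ in (D) and $\sum_{X_i\in U}(f(X_i)-a)$ in (R). We apply Lemma 1(b) at all integer times, also with unit marks in order to count points. Between consecutive integer times the total variation added to $\eta$ is $O(\Lambda)$, which is harmless.

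Suppose $h_\tau(x)>B$ for some $x\in I_0$. Let $z'$ have local coordinates $(x,B/2)$, and put $V=U\cap\{z\ge z'\}$. Let $A$ be the largest area of a rectangle $[z',z]\subset V$. Then $A\ge c(BH)^2$.

Cut $V$ by vertical lines at distances $2^i/n$ from $z'$. This gives $O(\Lambda)$ pieces, each inside a rectangle of area at most $A$. Hence $|\eta(V)|\le C\Lambda^2\sqrt{nA}$. On $V$ we have $f-a\le-BH/3$, so the drift of $V$ is at most $-cBHnA$.

The set $U\setminus V$ is a lower set, so optimality of $U$ gives $BH\sqrt{nA}\le C\Lambda^2$. Thus $\sqrt n(BH)^2\le C\Lambda^2$, which contradicts $\sqrt nH^2\ge c\Lambda^{-1/4}$. If $h_\tau(x)<-B$, argue in the same way by adding to $U$ the quadrant below $(x,-B/2)$.

For the second claim, enclose $\mathcal W$ in an axis-parallel rectangle $Q$ with $n|Q|\le C\Lambda^{15}\nu$. On $Q$, the measure $\eta-e_n\xi$ is a signed sum of three compensated Poisson measures. Two come from replacing $f_X$ by $f_X(z_0)$, and one from the arrivals after time $n$. Each has intensity at most $Cn\Lambda^{-100}$. By Lemma 1(b), they contribute $o(e_n)$, uniformly over lower sets.

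It remains to check that the drifts of the subgraphs of $k$ and $h_\tau$ differ by $-\frac{e_n}2\int(k^2-h_\tau^2)+o(e_n)$. In (D) this follows from $f-a=-Hy+O(Hn^{-c})$. In (R), also divide $\mathcal W$ into squares of side about $\Lambda^{-100}$. Each square contains $\nu(1+O(\Lambda^{-100}))$ points per unit area, and the squares that meet the two graphs have total area $O(S\Lambda^{-93})$. ∎

**Lemma 4.** *(a) W.h.p., $|\xi(T)|\le C|T|^{1/2}+o(1)$ for all triangles $T\subset\mathcal W$.*

*(b) Almost surely, every sequence of indices $j\to\infty$ and centers has a subsequence along which, for some $g\in\mathcal G$, $\xi(T)\to\int_Tg$ uniformly over triangles in bounded sets. We then write $\xi\to g$.*

*(c) Almost surely, every $g$ with $\|g\|_2=1$ is such a limit. In Case U the sequence can be chosen to contain every large $j$.*

**Proof.** (a) Apply (2.5) to the triangles with vertices in $\rho\mathbb Z^2$, where $\rho=\Lambda^{-100}$. Moving the vertices to the grid one at a time changes $T$ by a signed sum of six triangles of area $O(\rho\Lambda^7)$. Their noise is $o(1)$ by Lemma 1(b).

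(b), (c) Let $\psi$ be a rational linear combination of indicators of triangles with rational vertices, with $\|\psi\|_2>0$. Since $\lambda/e_n\to0$,
$$
\log\mathbb Ee^{2\lambda s\xi(\psi)}=(1+o(1))\lambda s^2\|\psi\|_2^2 .
$$
The Gärtner–Ellis theorem gives $P(\xi(\psi)>s\|\psi\|_2)=e^{-(s^2+o(1))\lambda}$ for $s>0$.

In Case U there are $n^{1/2+o(1)}$ centers. Among them are $n^{1/2-o(1)}$ for which the supports of $\psi$ are disjoint, so that the corresponding variables are independent. Since $e^\lambda=n^{1/2}$, the Borel–Cantelli lemma gives $\max_{z_0}\xi(\psi)\to\|\psi\|_2$ almost surely.

In Case L we claim that $\limsup\xi(\psi)=\|\psi\|_2$ almost surely. For the upper bound, group the $n_j$ into blocks $[\theta^k,\theta^{k+1})$ with $\theta>1$. Within a block, freeze $\psi$ as a function of the original coordinates. By (a) and Lemma 2, this changes $\xi(\psi)$ by $O(\sqrt{\theta-1})+o(1)$. The unnormalized noise of the frozen function is a martingale in time. By Doob's exponential inequality, the normalized noise exceeds $\theta\|\psi\|_2$ somewhere in the block with probability at most $k^{-\theta+o(1)}$, which is summable. Let $\theta\downarrow1$.

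For the lower bound, choose $j_k$ with $\log n_{j_k}=k^{1+\delta}+o(1)$. The contributions of the arrivals in $(n_{j_{k-1}},n_{j_k}]$ are independent. They exceed $(1-\delta)\|\psi\|_2$ with probabilities $k^{-(1+\delta)(1-\delta)^2+o(1)}$, which are not summable. The earlier arrivals contribute variance $O(e^{-ck^\delta})$, so they are almost surely negligible. This proves the claim.

Part (b) now follows from a diagonal argument over $\psi$, the Riesz representation theorem, and (a). If $\xi(\psi)\to\|\psi\|_2$ along a sequence, the only possible limit in $\mathcal G$ is $\psi/\|\psi\|_2$. These functions are dense in the unit sphere, so a second diagonal argument proves (c). ∎

The next two lemmas identify the effect of the small scales.

**Lemma 5.** *There is a constant $C$ with the following property. For each fixed $t_1\in(0,1)$, w.h.p., the following hold for all $p,q\in I_0\times[-2B,2B]$ with $t_1\le t\le1$ and $|d|\le St$.*

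*(a) A path $h$ from $p$ to $q$ with deviation $w$ satisfies*
$$
W(h)-W(c_{pq})\le m(\ell)+Ct-\frac{w^2}{2t}.
$$

*(b) If $|d|\le St/2$, then $G(p,q)\ge m(\ell)-Ct$, and every maximizing path has deviation at most $Ct$.*

*Moreover, $\mathbb EG_{Ct}(p,q)=m(\ell)+o(1)$ uniformly over such deterministic pairs.*

**Proof.** The variable $G_w$ depends on a region of area $2tw$. By (2.5), w.h.p.
$$
|G_w-\mathbb EG_w|\le C\sqrt{tw}+o(1) \tag{2.6}
$$
for all endpoints in $\rho\mathbb Z^2\cap\mathcal W$ with $t\le2$, and all $w\in\rho\mathbb N$ up to $4S$.

Arbitrary endpoints can be joined, by segments of slope at most $1$ in absolute value, to grid points within $O(\rho)$ just outside the interval. If $t\ge t_1$ and $|d|\le St/2$, we may use grid points just inside instead. This rounding changes $\ell$ by $O(\sqrt\rho)$ and the deviation by $O(S\rho)$. It changes $W(h)-W(c_{pq})$ by the noise of two triangles of area $O(S\rho)$. By Lemmas 2 and 4(a), the total effect is $o(1)$. Since $\mathbb EG_w\le m(\ell)$, every path with $0<t\le1$ therefore satisfies
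$$
W(h)-W(c_{pq})\le m(\ell)+C\sqrt{tw}+o(1). \tag{2.7}
$$

Split $h$ at a point $r$ of maximal deviation. The two pieces have deviation at most $2w$, and the triangle $prq$ has area $tw/2$. The function $s\mapsto\sqrt{1-s^2/S^2}$ has second derivative at most $-S^{-2}$. Consequently
$$
\ell(p,r)+\ell(r,q)\le\ell-\frac{2w^2}{S^2t}.
$$
Apply (2.7) to both pieces, and use Lemmas 2 and 4(a). This yields
$$
W(h)-W(c_{pq})\le m(\ell)-w^2/t+C\sqrt{tw}+o(1).
$$
Young's inequality gives (a).

By (a), there is a constant $C'$ such that w.h.p. $G\le\max(G_{C't},\,m(\ell)-t)$. The exceptional event contributes $o(1)$ to $\mathbb EG$, because $\mathbb EG^2=O(S^4)$. Also $\operatorname{Var}G_{C't}\to0$ by (2.5). Taking expectations gives
$$
m(\ell)\le\max\big(\mathbb EG_{C't},\,m(\ell)-t\big)+o(1).
$$
Since $t\ge t_1$, this proves the last assertion. Together with (2.6) and inward rounding, it gives the lower bound in (b). Comparing that bound with (a) controls the deviation of maximizers. ∎

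**Lemma 6.** *Fix $R,Y\ge1$ and $t_1\in(0,1/2)$, and put $K=\lceil R/t_1\rceil$. There are deterministic $t\in[t_1,2t_1]$, depending on $j$ and the center, such that w.h.p.*
$$
\Big|\sum_{i=-K}^{K-1}G(p_i,p_{i+1})-2Km(t)+\sum_{i=-K}^{K-1}\frac{(y_{i+1}-y_i)^2}{2t}\Big|\le C\sqrt{Rt_1}
$$
*for all points $p_i=(it,y_i)$ with $|y_i|\le Y$.*

**Proof.** Put $\theta=3Y^2/t_1$, and cut $[t_1,2t_1]$ into intervals of length $\theta/S^2$, ignoring a remainder. By Lemma 2, the increments of $m$ over these intervals have average at most $\theta+o(1)$. Choose an interval $[t-\theta/S^2,t]$ with increment at most $\theta+o(1)$. For $\ell$ in this interval, Lemma 2 gives
$$
m(t)-m(\ell)\ge S^2(t-\ell)-o(1),\qquad m(\ell)-m(t-\theta/S^2)\ge\theta-S^2(t-\ell)-o(1).
$$
Adding the two shows that both are equalities up to $o(1)$. Therefore
$$
m(\ell)=m(t)-\frac{d^2}{2t}+o(1)\qquad\text{for }|d|\le2Y .
$$

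First let the $y_i$ lie in a fixed finite $\delta$-net of $[-Y,Y]$. By Lemma 5 we may replace $G$ by $G_{Ct}$, whose mean is $m(\ell)+o(1)$. The sum then depends on a region of area $O(Rt_1)$, and (2.5) gives the assertion.

To remove the net, move an endpoint $p$ vertically by at most $\delta$, to $p'$. Fix $t'\in(0,t_1/2)$. Let $r$ be the point at horizontal distance $t'$ from $p$ on a maximizing path from $p$ to $q$. Replace the part before $r$ by a maximizing path from $p'$ to $r$. By Lemma 4(a),
$$
G(p,q)-G(p',q)\le G(p,r)-G(p',r)+C\sqrt\delta+o(1).
$$
By Lemmas 5 and 2, the right side is at most $Ct'+CY\delta/t'+C\sqrt\delta+o(1)$. The same bound holds with $p,p'$ interchanged, and at the other endpoint. Choose first $t'$ and then $\delta$ so small that these $4K$ errors total less than $\sqrt{t_1}$. ∎

**Lemma 7.** *Almost surely, if $\xi\to g$ along a sequence of times and centers, then a subsequence of $h_\tau$ converges locally uniformly to a $g$-optimal function.*

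**Proof.** *Boundedness.* Write $h=h_\tau$. On a cell $[i,i+1]\subset I_0$, let $s_i=\sup|h|$, let $d$ be the increment of $h$, and let $w$ be its deviation. Then $s_i^2\le C(\int h^2+d^2+w^2)$. Lemma 2 gives $m(\ell)\le m(1)-d^2/3+o(1)$, and Lemma 4(a) bounds the noise of the chord by $C\sqrt{s_i}+o(1)$. With Lemma 5(a), the cell therefore contributes at most
$$
m(1)+C-cs_i^2 \tag{2.8}
$$
to $J(h)$. Conversely, prescribe heights of modulus at most $Y\le B$ at the ends of a cell, differing by at most $S/2$. By Lemmas 2, 4(a) and 5(b), some path with these ends contributes at least $m(1)-C(1+Y^2)$.

Let $C_1$ be a large constant. Consider a maximal run of consecutive cells of $I_0$ with $s_i>C_1$ that meets $\frac12I_0$, and let $l$ be its length. We compare $h$ with other paths on this run, using Lemma 3.

Suppose the run reaches an end of $I_0$, so that $l\ge B^3/2$. Compare with a path whose heights at the integers move to $0$ in steps of at most $1$ from both ends and then stay there. By (2.8), $cC_1^2l\le Cl+CB^3$. This is false for large $C_1$.

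So $|h|\le C_1$ at both ends of the run. Compare with a path that vanishes at all interior integers. This gives $c\sum s_i^2\le Cl+CC_1^2$. If $cC_1^2\ge2C$, it follows that $\sum s_i^2\le2CC_1^2/c$. Hence $|h|$ is bounded on $\frac12I_0$ by a fixed constant.

*Equicontinuity.* On an interval in $\frac12I_0$ of length $t\in[t_1,1]$, compare $h$ with a maximizing path that has the same ends. The terms $\int h^2$ are $O(t)$. So Lemmas 3 and 5 show that $h$ has deviation at most $Ct$ there.

By induction on $k$, the chord slopes over dyadic intervals of length $2^{-k}$ are at most $C(k+1)$, for each fixed $k$ and all large $j$. The oscillation on such an interval is then at most $C(k+1)2^{-k}$. Thus a subsequence of $h_\tau$ converges locally uniformly to a bounded continuous function, which we now call $h$.

*Optimality.* Let $u\in C_c^\infty(-R,R)$, and take the mesh $t$ from Lemma 6. Let $\phi$ and $\tilde\phi$ be the polygons that interpolate $h_\tau$ and $h_\tau+u$ at the points $it$, $|i|\le K$. Denote their increments by $d_i$ and $\tilde d_i$.

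On $[-Kt,Kt]$, $W(h_\tau)$ is at most $W(\phi)$ plus the sum of the $G$'s between the vertices of $\phi$. As a competitor, join the vertices of $\tilde\phi$ by maximizing paths. Both $h_\tau$ and the competitor stay within $Ct$ of their polygons. Lemmas 3 and 6 give
$$
W(\tilde\phi)-W(\phi)\le\sum_i\frac{\tilde d_i^2-d_i^2}{2t}+\frac12\int(\tilde\phi^2-\phi^2)+C_{R,u}\sqrt{t_1}+o(1).
$$
The left side is a signed sum of the noises of a bounded number of triangles. Let $j\to\infty$ along a further subsequence on which $t$ converges. Then sum by parts on the right and let $t_1\to0$. The result is (2.4). ∎

## 3. Some comparisons and connections

The local minimax rate at a point is $n^{-1/4}$; see Pavlides (2012) for (D) and Han and Zhang (2020) for (R). The minimax uniform rate for Lipschitz functions of two variables is $(\log n/n)^{1/4}$ (Stone, 1982). The errors in Theorem 1 are of smaller order than both. There is no conflict, because $f$ is fixed and smooth. The estimator straightens its level curves over the length $L$, which is much larger than $n^{-1/4}$, and so averages more data.

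Curves minimizing a Dirichlet energy in a Brownian potential were studied by Otto, Palmieri and Wagner (2025) and by Dembin, Elboim and Peled (2025), who obtain cubic tail bounds. Cheng, Otto, Palmieri and Wachtel (2026) link that model to min-max matching at the level of optimal values. In our problem the energy is absent from the criterion and is generated by the noise.

Two further ideas come from earlier work. Playing curvature against concentration, as in Lemma 5, is familiar from first and last passage percolation (Newman and Piza, 1995; Johansson, 2000). The nested obstacle solutions below are analogous to Barozzi's (1994) construction of the variational mean curvature of a set.

## 4. Proof for the variational problem

Lemma 3 of Dümbgen, Wellner and Wolff averages optimality inequalities over a family of competitors and then applies the Cauchy–Schwarz inequality. We do the same for curves. Put
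$$
\beta=\int_0^\infty\frac{\sqrt{\sinh r}}{\cosh^2r}\,dr=\frac{\Gamma(3/4)^2}{\sqrt\pi},\qquad c_*=\Big(\frac3{2\beta}\Big)^{1/3},
$$
so that $M_0=c_*\beta$.

**Lemma 8.** *If $g\in\mathcal G$ and $h$ is $g$-optimal, then $|h(0)|\le M_0$. For each $c\in(0,c_*)$ and either sign, there is a $g$ with $\|g\|_2=1$ such that every $g$-optimal $h$ satisfies $\pm h(0)\ge c\beta$.*

**Proof.** Reflection in the $x$-axis lets us consider one sign. Write $\langle k,u\rangle=\int(k'u'+ku)$.

Applying (2.4) to $\pm u$ shows that $h-h''$ lies locally in $H^{-1}$, so $h$ lies locally in $H^1$. By approximation,
$$
g[h,h+u]\le\langle h,u\rangle+\mathcal E(u)\qquad\text{for all compactly supported }u\in H^1. \tag{4.1}
$$

*The competitors.* Put $F(x)=|\sinh x|^{-1/2}$, and define $r(s)>0$ by $F(r(s))=s$. Set
$$
v_s(x)=\Big(1-\frac{\cosh x}{\cosh r(s)}\Big)_+,\qquad k_a=\int_0^av_s\,ds,\qquad u_a=k_\infty-k_a .
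$$
These integrals converge in $H^1$, since $\langle v_s,v_s\rangle=\int v_s=2(r(s)-\tanh r(s))$. We have
$$
v_s-v_s''=1\{F>s\}-\tanh r(s)\,(\delta_{r(s)}+\delta_{-r(s)}),\qquad|F'(x)|\tanh|x|=F(x)/2 .
$$
Integrating in $s$ gives
$$
k_a-k_a''=a\,1\{F>a\}+\tfrac F2\,1\{F\le a\},\qquad u_a-u_a''=\big(\tfrac F2-a\big)1\{F>a\}. \tag{4.2}
$$
The function $u_a$ vanishes outside $\{F>a\}$, and $k_\infty-k_\infty''=F/2$.

Define $g_0(x,y)=\int_0^\infty1\{k_a(x)<y\le k_\infty(x)\}\,da$. This function is integrable, and it is positive exactly on $\{0<y\le k_\infty(x)\}$. The set $\{g_0>a\}$ has area $\int u_a$. Changing variables from $s$ to $r$ and integrating by parts gives
$$
k_\infty(0)=\beta,\qquad\|g_0\|_2^2=\int_0^\infty2a\int u_a\,dx\,da=\frac23\int_0^\infty F(r)^3\tanh^2r\,dr=\frac{2\beta}3 .
$$

By (4.2), $\int_0^N(u_a-u_a'')\,da=\frac N2(F-N)_+$. This function is nonnegative, its support shrinks to $\{0\}$, and its integral tends to $1$ because $F(x)\sim|x|^{-1/2}$ near $0$. So, for every $h$ that is locally in $H^1$,
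$$
\int_0^N\langle h,u_a\rangle\,da\to h(0)\qquad(N\to\infty). \tag{4.3}
$$
Also $2\mathcal E(u_a)=\langle k_\infty,u_a\rangle-a\int u_a$ by (4.2). Applying (4.3) to $k_\infty$ gives $\int_0^\infty\mathcal E(u_a)\,da=\frac12(\beta-\beta/3)=\beta/3$.

*Upper bound.* Take $u=-c_*u_a$ in (4.1):
$$
c_*\langle h,u_a\rangle\le g[h-c_*u_a,h]+c_*^2\mathcal E(u_a).
$$
Integrate over $a\in(0,N)$. The first term on the right becomes $\iint g\,\omega_N$, where $\omega_N(x,y)$ is the measure of the set of $a<N$ with $h(x)-c_*u_a(x)<y\le h(x)$. The set $\{\omega_\infty>a\}$ has area $c_*\int u_a$. Hence $\|\omega_N\|_2^2\le c_*\|g_0\|_2^2=c_*^{-2}$. By the Cauchy–Schwarz inequality and (4.3),
$$
h(0)\le c_*^{-2}+c_*\beta/3=c_*\beta .
$$

*Lower bound.* We first show that
$$
g_0[0,k]\le\mathcal E(k)\quad\text{for all }k\in H^1(\mathbb R),\quad\text{with equality for }k=k_\infty. \tag{4.4}
$$
Equality for $k_\infty$ follows from $\frac d{da}\mathcal E(k_a)=\langle k_a,v_a\rangle=a\int v_a$.

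For general $k$, put $\bar k_a=\min(k_+,k_a)$. For $a<a'\le\infty$, let $w=\bar k_{a'}-\bar k_a\ge0$. Where $w>0$ we have $\bar k_a=k_a$ and $F>a$. So (4.2) gives
$$
\mathcal E(\bar k_{a'})-\mathcal E(\bar k_a)=\langle k_a,w\rangle+\mathcal E(w)\ge a\int w .
$$
Summing over finer and finer partitions of $[0,\infty]$ yields $\mathcal E(\bar k_\infty)\ge g_0[0,k]$. Finally, $\mathcal E(k)\ge\mathcal E(k_+)\ge\mathcal E(\bar k_\infty)$, because $k_\infty-k_\infty''\ge0$. This proves (4.4).

For $c<c_*$, put $1+\delta=(c_*/c)^{3/2}$ and $g(x,y)=(1+\delta)\,c\,g_0(x,y/c)$. Then $\|g\|_2=1$. Let $h$ be $g$-optimal.

In (4.1), compare $h$ with the function that vanishes on $[-R,R]$, is linear on the two adjacent unit intervals, and equals $h$ elsewhere. Since $h$ is bounded and $g$ is integrable, the energy of $h$ on $[-R,R]$ is bounded uniformly in $R$. Thus $h\in H^1(\mathbb R)$, and by density $h$ maximizes $g[0,\cdot\,]-\mathcal E$ over $H^1(\mathbb R)$.

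It follows that $k=h/c$ maximizes $(1+\delta)g_0[0,k]-\mathcal E(k)$. By (4.4), this quantity is at most $\delta g_0[0,k]\le\delta\|g_0\|_1$, and $k_\infty$ attains the bound. So $g_0[0,k]=\|g_0\|_1$. This forces $k\ge k_\infty$, and therefore $h(0)\ge c\beta$. ∎

**Example 1.** For the density $f(z)=2-z_1-z_2$ we have $\kappa=f^{1/4}$. At $z_0=(1/2,1/2)$, the limit superior in (2.2) is $M$.

**Example 2.** For the density $f(z)=4(1-z_1)(1-z_2)$ we have $\kappa=\sqrt{2f}$. At the same point, the limit superior is $\sqrt2\,M$.

## 5. Some corollaries

Write $r_n=n^{-1/4}\gamma_n^{-1/6}(\log n)^{1/3}$.

**Corollary 1.** *Under the assumptions of Theorem 1, for every positive continuous function $\omega$ on $D$,*
$$
r_n^{-1}\sup_D\frac{|\hat f_n-f|}{\omega}\longrightarrow M\max_D\frac\kappa\omega\qquad\text{almost surely.}
$$

**Proof.** The upper bound follows from (2.1). For the lower bound, apply (2.1) to small subrectangles of $D$ containing a maximizer of $\kappa/\omega$. ∎

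Taking $\omega\equiv1$ and using (1.1), the uniform error has exact almost sure order $n^{-1/4}(\log n)^{5/24}$.

The corollary also gives the critical width of a band around the estimator. If $\omega>M\kappa$ throughout $D$, then almost surely $\hat f_n\pm r_n\omega$ contains $f$ on $D$ for all large $n$. If $\omega<M\kappa$ at even one point, then almost surely the band fails for all large $n$.

## 6. A further problem

Theorem 1 is a first-order result, and it is stated in terms of $\gamma_n$. This sequence can be simulated, but we have not evaluated it beyond (1.1). Does the uniform error, after a finer centering and scaling, have a Gumbel limit, as it does on the line? Our proof does not reach that precision. It also does not extend to higher dimensions, since a level surface cannot be split at a single point as in Lemma 5.

## References

- Bagchi, P. and Dhar, S. S. (2018). A study on the least square estimator of multiple isotonic regression function. SFB 823 Discussion Paper 5/2018.
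- Barozzi, E. (1994). The curvature of a set with finite area. *Rend. Lincei Mat. Appl.* 5.
- Chatterjee, S., Guntuboyina, A. and Sen, B. (2018). On matrix estimation under monotonicity constraints. *Bernoulli* 24.
- Cheng, X., Otto, F., Palmieri, M. and Wachtel, A. (2026). A geometrically linear approximation of min-max optimal matching. arXiv:2609.08680.
- Dembin, B., Elboim, D. and Peled, R. (2025). Minimal surfaces in strongly correlated random environments. Preprint.
- Dümbgen, L., Wellner, J. A. and Wolff, M. (2015). A law of the iterated logarithm for Grenander's estimator. arXiv:1502.00320.
- Durot, C., Kulikov, V. N. and Lopuhaä, H. P. (2012). The limit distribution of the $L_\infty$-error of Grenander-type estimators. *Ann. Statist.* 40.
- Han, Q., Wang, T., Chatterjee, S. and Samworth, R. J. (2019). Isotonic regression in general dimensions. *Ann. Statist.* 47.
- Han, Q. and Zhang, C.-H. (2020). Limit distribution theory for block estimators in multiple isotonic regression. *Ann. Statist.* 48.
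- Hanson, D. L., Pledger, G. and Wright, F. T. (1973). On consistency in monotonic regression. *Ann. Statist.* 1.
- Johansson, K. (2000). Transversal fluctuations for increasing subsequences on the plane. *Probab. Theory Related Fields* 116.
- Last, G. and Penrose, M. D. (2011). Martingale representation for Poisson processes with applications to minimal variance hedging. *Stochastic Process. Appl.* 121.
- Leighton, T. and Shor, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9.
- Newman, C. M. and Piza, M. S. T. (1995). Divergence of shape fluctuations in two dimensions. *Ann. Probab.* 23.
- Otto, F., Palmieri, M. and Wagner, C. (2025). On minimizing curves in a Brownian potential. arXiv:2503.12471.
- Pavlides, M. G. (2012). Local asymptotic minimax theory for block-decreasing densities. *J. Statist. Plann. Inference* 142.
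- Polonik, W. (1998). The silhouette, concentration functions and ML-density estimation under order restrictions. *Ann. Statist.* 26.
- Rhee, W. T. and Talagrand, M. (1988). Exact bounds for the stochastic upward matching problem. *Trans. Amer. Math. Soc.* 307.
- Robertson, T. (1967). On estimating a density which is measurable with respect to a $\sigma$-lattice. *Ann. Math. Statist.* 38.
- Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). *Order Restricted Statistical Inference.* Wiley.
- Shor, P. W. (1986). The average-case analysis of some on-line algorithms for bin packing. *Combinatorica* 6.
- Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.
- *Sup-norm convergence rates of nonparametric least squares estimators via local perturbations* (2026). arXiv:2612.09358.
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.
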